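\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\M{{\mathcal M}}
\def\PP{{\mathcal P}}

\title{Converse theorems for Dwork's congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mellit and Vlasenko proved Dwork's congruences for the constant terms of powers of a Laurent polynomial with one interior integral point. We prove the converse: a sequence satisfies these congruences only if it is a limit of such constant term sequences, and Calabi--Yau hypersurfaces in projective spaces suffice. We then determine which congruences force a differential equation. An integer power series with positive radius of convergence satisfies a linear differential equation if and only if its coefficients satisfy congruences of Lucas type modulo growing powers of all large primes. The growth needed for these powers is found exactly.
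\end{abstract}

\maketitle

\section{Congruences}

For a sequence $b=\{b_n;\,n\ge0\}$ put $f(X)=\sum_{n\ge0}b_nX^n$ and $f_s(X)=\sum_{n<p^s}b_nX^n$. We call a $\Z_p$-valued sequence with $b_0=1$ a \emph{Dwork sequence at $p$} if
\begin{equation}\label{dw}
\frac{f(X)}{f(X^p)}\;\equiv\;\frac{f_s(X)}{f_{s-1}(X^p)}\mod p^s\Z_p[[X]]\qquad\text{for all } s\ge1 .
\end{equation}
By \cite[Theorem 1]{MV}, the constant terms $b_n=[\Lambda^n]_0$ form a Dwork sequence at $p$ whenever $\Lambda$ is a Laurent polynomial over $\Z_p$ and the origin is the unique interior integral point of its Newton polyhedron.

A \emph{Calabi--Yau form} will mean a primitive form $F\in\Z[x_0,\dots,x_d]$ of degree $d+1$, for some $d\ge2$, which contains all the monomials $x_i^{d+1}$ and defines a smooth hypersurface over $\Q$. We write
\[
\beta_n(F)=\Bigl[\Bigl(\frac{F}{x_0\cdots x_d}\Bigr)^n\Bigr]_0 .
\]
Setting $x_0=1$, we see that the theorem just quoted applies to $\beta(F)$ at every prime. Our first result is its converse.

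\begin{theorem}\label{Th1}
\begin{itemize}
\item[(i)] An integer sequence $b$ is a Dwork sequence at every prime if and only if for every $N$ there is a Calabi--Yau form $F$ with $b_n=\beta_n(F)$ for all $n\le N$.
\item[(ii)] A $\Z_p$-valued sequence $b$ is a Dwork sequence at $p$ if and only if for every $s$ there is a Calabi--Yau form $F$ with $b_n\equiv\beta_n(F)\bmod p^s$ for all $n\ge0$.
\end{itemize}
\end{theorem}

Thus every congruence common to all the sequences of \cite{MV} is a formal consequence of \eqref{dw}. The number of variables of $F$ depends on $N$ or on $p^s$, and its reduction modulo $p$ may be singular.

Constant term sequences have one more basic property. Their generating series are \emph{$D$-finite}, that is, they satisfy a nonzero linear differential equation over $\Q[X]$ (see \cite{Li}). Equivalently, the sequence satisfies a nonzero linear recurrence with polynomial coefficients. This does not follow from \eqref{dw}, as Corollary~\ref{cor:e} below shows. Our second result says that it can nevertheless be expressed by congruences.

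Let $b$ be any integer sequence. Given a prime $p$ and integers $M\ge1$, $s\ge0$, we ask for rational numbers $\alpha_0,\dots,\alpha_{M-1}$ such that
\begin{equation}\label{LK}
(j+pM)^k\,b_{j+pM}\;\equiv\;\sum_{m=0}^{M-1}\alpha_m\,(j+pm)^k\,b_{j+pm}\mod p^s\Z_p
\end{equation}
for all $0\le j<p$ and all $k\ge0$. In words, we cut the sequence into blocks of length $p$ and require the block with number $M$ to be a linear combination of the earlier ones modulo $p^s$. The coefficients may depend on $p$, but must be the same for all the series $(X\frac{d}{dX})^kf$. For example, the case $s=1$ of \eqref{dw} is the Lucas congruence $b_{j+pM}\equiv b_Mb_j\bmod p$, which gives \eqref{LK} with $s=1$ and $\alpha=(b_M,0,\dots,0)$.

Define the \emph{depth} $\sigma(M)\in\{0,1,\dots,\infty\}$ as the supremum of those $s$ for which \eqref{LK} is solvable for all sufficiently large $p$. Define the \emph{growth} of $b$ as $\rho=\max(1,\limsup|b_n|^{1/n})$.

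\begin{theorem}\label{Th2}
For an integer sequence of growth $\rho<\infty$ the following are equivalent:
\begin{itemize}
\item[(i)] the series $f(X)$ is $D$-finite;
\item[(ii)] there is $\gamma>0$ such that $\sigma(M)\ge\lfloor\gamma M\rfloor$ for all $M\ge1$;
\item[(iii)] $\displaystyle\sum_{M\ge1}\frac{\sigma(M)}{M(M+1)}>\log\rho$.
\end{itemize}
Condition {\rm(iii)} is sharp: for every $\rho>1$ there are uncountably many integer sequences of growth $\rho$ for which its two sides are equal and {\rm(i)} fails.
\end{theorem}

No analytic continuation of $f$ is assumed here, and its radius of convergence may be arbitrarily small. Congruences can also bound the order of the recurrence.

\begin{theorem}\label{Th3}
Let $b$ be an integer sequence of finite growth, and let $u^{(1)},\dots,u^{(r)}$ be arbitrary integer sequences. Suppose that for every $s$ and all sufficiently large $p$, depending on $s$, there are $A_{j,i}\in\Z[X]$ with
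\begin{equation}\label{an}
b_{j+pm}\;\equiv\;\sum_{i=1}^rA_{j,i}(pm)\,u^{(i)}_m\mod p^s\qquad(0\le j<p,\ m\ge0).
\end{equation}
Then $\sum_{i=0}^rP_i(n)\,b_{n+i}=0$ for all $n\ge0$, with some $P_i\in\Z[X]$ not all zero.
\end{theorem}

Take $r=1$ and $u^{(1)}=b$. The theorem then says that if the quotients $b_n/b_{\lfloor n/p\rfloor}$ are analytic on residue classes in the sense of \eqref{an}, then $f$ is hypergeometric. These are the quotients on which Dwork based his treatment of hypergeometric series in \cite{Dw}.

\medskip

The question of which sequences are exactly constant terms is studied in \cite{BSY}. The result closest to Theorem~\ref{Th2} that we know is due to Perelli and Zannier \cite{PZ} (see also \cite{DR}): if $b_{n+p}\equiv b_n\bmod p$ for all $n$ and $p$, and $\rho<e$, then $f$ is $D$-finite. This is a case of (iii)$\Rightarrow$(i) with $\sigma\ge1$. We owe to them the idea of constructing a recurrence by Siegel's lemma and extending it with the help of congruences. Thresholds larger than $e$ occur in O'Desky's theorem \cite{OD} on sequences with integral higher divided differences, and our examples on the threshold follow the construction of pseudo-polynomials in \cite{Ha}. In these works the congruences are those satisfied by polynomials, and the growth must lie below a fixed bound. Theorem~\ref{Th2} applies to any finite growth and gives a necessary and sufficient condition, as Christol's theorem \cite{Ch79} does for algebraic series over a finite field.

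We do not prove that a $D$-finite Dwork sequence comes from a single family of varieties. That would be a case of Christol's conjecture \cite{Ch90}, which our arguments do not reach.

\medskip

Write $L_n={\rm lcm}(1,\dots,n)$, and let $v_p$ be the $p$-adic valuation. Clearing denominators in \eqref{dw} and taking the coefficient of $X^n$ gives
\begin{equation}\label{rig}
\sum_{\substack{i+pm=n\\ m<p^{s-1}}}b_ib_m\;\equiv\;\sum_{\substack{i+pm=n\\ i<p^{s}}}b_ib_m\mod p^s .
\end{equation}
When $n\ge p^s$, the term $b_n$ occurs here only once, with coefficient $b_0=1$. So in a Dwork sequence the residue of $b_n$ modulo $p^s$ is determined by the residues of the earlier terms, as soon as $n\ge p^s$. All primes together determine $b_n$ modulo $L_n$. Theorem~\ref{Th1} rests on the fact that nothing more is determined.

\begin{lemma}\label{lem1}
Let $F$ be a Calabi--Yau form, $n\ge1$ and $t\in\Z$. There is a Calabi--Yau form $F'$ such that $\beta_k(F')=\beta_k(F)$ for $k<n$ and $\beta_n(F')=\beta_n(F)+tL_n$.
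\end{lemma}

The implication (i)$\Rightarrow$(ii) of Theorem~\ref{Th2} rests on a $p$-adic zero estimate.

\begin{lemma}\label{lem2}
Let an integer sequence $b$ satisfy $q(n)b_{n+r}=\sum_{i=0}^{r-1}q_i(n)b_{n+i}$ for $n\ge0$, where $r\ge1$, $q,q_i\in\Z[X]$ and $q\ne0$. Let $g$ be the degree of $q$, let $H$ be the sum of the absolute values of its coefficients, and put $\gamma=\frac12(4g^2+2)^{-r}$. Let $M\ge1$ and $p>\max(H,M)$. If
\begin{equation}\label{W}
W(m)=\sum_{j=0}^{p-1}P_j(pm)\,b_{j+pm},\qquad P_j\in\Z[X],
\end{equation}
vanishes for $0\le m<M$, then $W(M)\equiv0\bmod p^{\lfloor\gamma M\rfloor}$.
\end{lemma}

The two lemmas are proved in Sections~\ref{sec:chains} and~\ref{sec:rec}, which do not depend on each other. Section~\ref{sec:aux} prepares the passage from congruences to recurrences, and the theorems are deduced in Sections~\ref{sec:pf1} and~\ref{sec:pf2}.

\medskip

We end this section with three applications. Samol and van Straten \cite{SvS} showed that the constant term sequences considered above satisfy
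\begin{equation}\label{svs}
b_{n+mp^s}\,b_{\lfloor n/p\rfloor}\;\equiv\;b_n\,b_{\lfloor n/p\rfloor+mp^{s-1}}\mod p^s\qquad(n,m\ge0,\ s\ge1).
\end{equation}
It is left open in \cite{MV} whether \eqref{dw} can be deduced from \eqref{svs}. The implication goes the other way.

\begin{corollary}
Every Dwork sequence at $p$ satisfies \eqref{svs}. For every $p$ there is an integer sequence with $b_0=1$ which satisfies \eqref{svs} but not \eqref{dw}.
\end{corollary}
\begin{proof}
The first claim holds for the sequences $\beta(F)$, hence in general by Theorem~\ref{Th1}(ii).

For the second, let $N=1+p+p^3$. Put $b_0=1$, $b_{Np^k}=p^2$ for $k\ge0$, and $b_n=0$ otherwise. This sequence agrees with the Dwork sequence $1,0,0,\dots$ for $n<N$, while $b_N\not\equiv0\bmod p^3$. By \eqref{rig} it is not a Dwork sequence.

To verify \eqref{svs}, take distinct $n\equiv n'\bmod p^s$ and consider $\delta=b_{n'}b_{\lfloor n/p\rfloor}-b_nb_{\lfloor n'/p\rfloor}$. If $p\mid n$ then $\delta=0$, since $b_{pk}=b_k$ for all $k$. If $p\nmid n$ and $\delta\ne0$, then one of the two indices is $N$ and the other is $1$ or $1+Np^{k+1}$ with $k\ge0$. In each of these cases $v_p(n-n')\le2$ and $p^2\mid\delta$.
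\end{proof}

By \cite[Theorem 1]{St}, the Artin--Mazur formal group of the hypersurface $F=0$ is given by a formal group law $G_F$ over $\Z$ with logarithm $\ell_F(x)=\sum_{n\ge1}\beta_{n-1}(F)x^n/n$. These laws turn out to be universal.

\begin{corollary}
Let $G$ be a one-dimensional commutative formal group law over $\Z$ and let $n\ge2$. There is a Calabi--Yau form $F$ such that $G_F$ agrees in degrees less than $n$ with a law strictly isomorphic to $G$ over $\Z$.
\end{corollary}
\begin{proof}
For $n=2$ any $F$ will do. Suppose that, after a strict isomorphism, the logarithm $\ell$ of $G$ satisfies $\ell_F-\ell=\delta x^n+O(x^{n+1})$. Lazard's comparison lemma \cite{La} says that $\delta\in\frac1p\Z$ if $n$ is a power of a prime $p$, and $\delta\in\Z$ otherwise. Lemma~\ref{lem1} lets us add any multiple of $L_{n-1}/n$ to $\delta$, and for $n=p^k$ this number generates $\frac1p\Z/\Z$. So we may assume $\delta\in\Z$. Replacing $\ell(x)$ by $\ell(x+\delta x^n)$ gives the claim for $n+1$.
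\end{proof}

\begin{corollary}\label{cor:e}
Among the integer sequences which are Dwork sequences at every prime, all those of growth less than $e$ have $D$-finite generating series, and uncountably many of growth $e$ do not.
\end{corollary}
\begin{proof}
The Lucas congruence gives $\sigma(M)\ge1$ for all $M$, so the sum in Theorem~\ref{Th2}(iii) is at least $1$. This proves the first claim. Next, by Lemma~\ref{lem1} an initial segment $b_0,\dots,b_{n-1}$ of a sequence $\beta(F)$ can be prolonged to another such segment by two different values $b_n\in[L_n,3L_n)$. We obtain uncountably many Dwork sequences, all of growth $e$ because $\log L_n\sim n$. Only countably many series over $\Q$ are $D$-finite.
\end{proof}

As an illustration consider the Ap\'ery numbers $b_n=\sum_k\binom nk^2\binom{n+k}k$. Straub \cite{Str}, extending a result of Gessel, showed that they satisfy \eqref{an} with $r=1$, $u^{(1)}=b$ and $s=2$. They satisfy no recurrence of order one over $\Q[X]$, since $b_{n+1}/b_n$ has the irrational limit $(11+5\sqrt5)/2$. By Theorem~\ref{Th3} there is therefore an $s$ for which no congruence of this shape holds at infinitely many $p$. By Theorem~\ref{Th2}, the congruences \eqref{LK} do continue to every depth.

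\section{Chains of weights}\label{sec:chains}

Call a Laurent polynomial over $\Z$ \emph{admissible} if it is homogeneous of degree $0$ and all its exponents are at least $-1$. For instance, $F/(x_0\cdots x_d)$ is admissible for a Calabi--Yau form $F$. We denote by $\Lambda\oplus\Phi$ the sum of $\Lambda$ and $\Phi$ written in disjoint sets of variables. This operation preserves admissibility, and
\begin{equation}\label{sum}
\bigl[(\Lambda\oplus\Phi)^n\bigr]_0=\sum_{k=0}^n\binom nk[\Lambda^{n-k}]_0\,[\Phi^k]_0 .
\end{equation}

\begin{proposition}\label{pad}
For every admissible $\Lambda$ and every $N$ there is a Calabi--Yau form $F$ with $\beta_n(F)=[\Lambda^n]_0$ for $n\le N$.
\end{proposition}
\begin{proof}
Adjoin at least two variables that do not occur in $\Lambda$, so that the variables are $x_0,\dots,x_d$ with $d\ge\max(N,2)$. For $c\in\Z$ consider the form
\[
F=x_0\cdots x_d\,\Lambda+x_0^{d+1}+c\,(x_0^{d+1}+\dots+x_d^{d+1}).
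\]
The monomials $x_i^{d+1}$ cannot contribute to the coefficient of $(x_0\cdots x_d)^n$ in $F^n$ when $n\le d$. Hence $\beta_n(F)=[\Lambda^n]_0$ for these $n$. The same monomials have coefficients $c+1$ and $c$ in $F$, so $F$ is primitive, and it contains all of them when $c>0$. The discriminant of $F$ is a nonzero polynomial in $c$, because the Fermat hypersurface is smooth. Any large $c$ will therefore do.
\end{proof}

\begin{definition}
A chain of weight $n$ is a tuple $a=(a_1,\dots,a_k)$ of positive integers with sum $n$, such that $a_1=1$ and each $a_i$ with $i\ge2$ equals $\sum_{l\in S_i}a_l$ for some subset $S_i\subset\{1,\dots,i-1\}$. We put $C(a)=n!/(a_1!\cdots a_k!)$.
\end{definition}

\begin{proposition}\label{block}
For a chain $a$ of weight $n$ and any $t\in\Z$ there is an admissible $\Phi$ with $[\Phi^m]_0=0$ for $0<m<n$ and $[\Phi^n]_0=t\,C(a)$.
\end{proposition}
\begin{proof}
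Take variables $y_i,z_i$ for $2\le i\le k$. Let $\varepsilon_{il}$ be $1$ if $l=i$, be $-1$ if $l\in S_i$, and be $0$ otherwise. Put
\[
\mu_l=\prod_{i=2}^k(y_i/z_i)^{\varepsilon_{il}},\qquad\Phi=t\mu_1+\mu_2+\dots+\mu_k .
\]
Then $\Phi$ is admissible. A product $\mu_1^{m_1}\cdots\mu_k^{m_k}$ is constant exactly when $m_i=\sum_{l\in S_i}m_l$ for all $i\ge2$. By induction on $i$, this means $(m_1,\dots,m_k)=m_1a$. The claim now follows from the multinomial theorem.
\end{proof}

\begin{proposition}\label{gcd}
The number $L_n$ is an integral linear combination of the numbers $C(a)$, where $a$ runs over the chains of weight $n$.
\end{proposition}
\begin{proof}
It is enough to find, for each prime $p$, a chain with $v_p(C(a))=v_p(L_n)$. For $p>n$ take $(1,\dots,1)$.

For $p\le n$ write $n=n_0+n_1p+\dots+n_hp^h$ to the base $p$, with $n_h\ne0$. Then $h=v_p(L_n)\ge1$. Let $a$ consist of $\nu_i$ copies of $p^i$ for $0\le i\le h$, in increasing order, where
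\[
\nu_0=n_0+p,\qquad\nu_i=n_i+p-1\quad(0<i<h),\qquad\nu_h=n_h-1 .
\]
The identity $p^i=p\cdot1+\sum_{0<l<i}(p-1)p^l$, valid for $i\ge1$, shows both that the entries of $a$ add up to $n$ and that $a$ is a chain. Legendre's formula for the valuation of a factorial gives
\[
v_p(C(a))=\frac{\sum_i\nu_i-\sum_in_i}{p-1}=h .\qedhere
\]
\end{proof}

For example, when $n=6$ the chains $(1,1,2,2)$ and $(1,1,1,3)$ give $180$ and $120$, whose difference is $L_6$.

\begin{proof}[Proof of Lemma~\ref{lem1}]
By Proposition~\ref{gcd} we can write $tL_n=\sum_at_aC(a)$. Let $\Phi_a$ be the Laurent polynomial of Proposition~\ref{block} for $a$ and $t_a$. By \eqref{sum}, passing from any $\Lambda$ to $\Lambda\oplus\Phi_a$ preserves the constant terms of the powers below the $n$-th and adds $t_aC(a)$ to that of the $n$-th. Start from $\Lambda=F/(x_0\cdots x_d)$, add all the $\Phi_a$ in turn, and apply Proposition~\ref{pad}.
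\end{proof}

\section{The case of a recurrent sequence}\label{sec:rec}

As in Shidlovsky's lemma, we express the shifts of $W$ as linear forms in $r$ quantities. If $W(M)$ is not highly divisible by $p$, we shall find $r+1$ linearly independent forms among them. We keep the notation of Lemma~\ref{lem2} and put $\kappa=2g^2$. Let $B_n$ be the column vector with entries $b_n,\dots,b_{n+r-1}$, and let
\[
Q_l(X)=\prod_{0\le i<p(l+1)}q(X+i).
\]

\begin{proposition}\label{rows}
\begin{itemize}
\item[(i)] For every $l\ge0$ there is a row vector $w_l\in\Z[X]^r$ such that $w_l(pm)\,B_{pm}=Q_l(pm)\,W(m+l)$ for all $m\ge0$.
\item[(ii)] If $m\ge1$ and $m+l\le M$, then $v_p(Q_l(pm))\le\kappa(l+1)$.
\item[(iii)] Let $P\in\Z[X]$ and $h\ge1$. If $P(pm)\equiv0\bmod p^h$ for $h$ consecutive integers $m$, then this holds for all integers $m$.
\end{itemize}
\end{proposition}
\begin{proof}
The recurrence reads $q(n)B_{n+1}=A(n)B_n$ for a matrix $A$ over $\Z[X]$. Iterating it, we see that for $0\le i<p(l+1)$ the product $Q_l(n)b_{n+i}$ is a linear form in $B_n$ with coefficients in $\Z[n]$. Now put $n=pm$ and $i=j+pl$, multiply by $P_j(pm+pl)$ and sum over $j$. This gives (i).

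In (ii), $Q_l(pm)$ is the product of $q(n)$ over $p(l+1)$ consecutive integers $n$, all of which satisfy $p\le n<p(M+1)\le p^2$. Since $p>H$, we have $0<|q(n)|<p^{2g+1}$, so $v_p(q(n))\le2g$. Also $q$ is nonzero modulo $p$, so at most $g(l+1)$ of the factors are divisible by $p$.

For (iii), note that $P(pm)$ is congruent modulo $p^h$ to a polynomial in $m$ of degree less than $h$. Its $h$-th finite difference therefore vanishes modulo $p^h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem2}]
We may assume that $t=v_p(W(M))$ is finite. Put $K=2\kappa+2$ and $h_k=(t+1)K^k$. It suffices to show that $M<2h_r$, for then $t+1>\gamma M$. Suppose on the contrary that $M\ge2h_r$.

We claim that for each $k=0,1,\dots,r+1$ there are indices $l_1,\dots,l_k<h_k$ such that the exterior product $\omega_k=w_{l_1}\wedge\dots\wedge w_{l_k}$ satisfies
\begin{equation}\label{om}
\omega_k(pm)\not\equiv0\mod p^{h_k}
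\end{equation}
for some integer $m$. For $k=r+1$ this is absurd, because the rows have length $r$.

For $k=0$ we have $\omega_0=1$. Assume the claim for some $k\le r$. By Proposition~\ref{rows}(iii), applied to the coordinates of $\omega_k$, we can choose $m$ in \eqref{om} with
\[
M-2h_k<m\le M-h_k .
\]
Then $m\ge1$, and $l=M-m$ satisfies $l<2h_k\le h_{k+1}$. For each $i\le k$ we have $m+l_i<M$, so $w_{l_i}(pm)B_{pm}=0$ by Proposition~\ref{rows}(i). On the other hand, parts (i) and (ii) give
\[
v_p\bigl(w_l(pm)B_{pm}\bigr)\le t+\kappa(l+1)\le t+2\kappa h_k .
\]
Put $\omega_{k+1}=\omega_k\wedge w_l$. The contraction of $\omega_{k+1}(pm)$ with the integral vector $B_{pm}$ equals
\[
\pm\bigl(w_l(pm)B_{pm}\bigr)\,\omega_k(pm).
\]
It has a coordinate of valuation less than $t+(2\kappa+1)h_k$, and this number is less than $h_{k+1}$. Hence $\omega_{k+1}(pm)\not\equiv0\bmod p^{h_{k+1}}$, which completes the induction.
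\end{proof}

\section{Auxiliary recurrences}\label{sec:aux}

We use Siegel's lemma in the following form. A system of $E$ homogeneous linear equations in $U>E$ unknowns, with integer coefficients bounded in absolute value by $B\ge1$, has a nonzero integer solution bounded by $(UB)^{E/(U-E)}$. It will give us a recurrence valid for many initial indices. The next statement controls the first index at which such a recurrence could fail.

\begin{proposition}\label{div}
Let $b$ be an integer sequence. Fix a finite set $\M$ of positive integers and integers $0\le s_M\le\sigma(M)$ for $M\in\M$. Suppose that
\[
R(n)=\sum_{i=0}^{I-1}P_i(n)\,b_{n+i},\qquad P_i\in\Z[X],
\]
vanishes for $0\le n<N$, where $I\le N^{2/3}$. Let $\PP_M$ be the set of primes $p$ with $\lfloor N/p\rfloor=M$ which do not divide $(N+1)\cdots(N+I-1)$. Then for $M\in\M$:
\begin{itemize}
\item[(i)] $p^{s_M}$ divides $R(N)$ for all $p\in\PP_M$, once $N$ exceeds a bound independent of $R$;
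\item[(ii)] $\sum_{p\in\PP_M}\log p=\frac{N}{M(M+1)}+o(N)$ as $N\to\infty$, uniformly in $I$.
\end{itemize}
\end{proposition}
\begin{proof}
A prime $p\in\PP_M$ exceeds $N/(M+1)$, so for large $N$ the congruences \eqref{LK} are solvable with $s=s_M$. Write $N=j+pM$. By the definition of $\PP_M$ we have $0\le j+i<p$ for all $i<I$. Moreover $P_i(j+pm)$ is a polynomial in $j+i+pm$ with integer coefficients. Taking an integral linear combination of the congruences \eqref{LK} for the digits $j+i$, we get
\[
R(N)\;\equiv\;\sum_{m<M}\alpha_mR(j+pm)\;=\;0\mod p^{s_M}\Z_p .
\]
This is (i). Part (ii) follows from the prime number theorem, since the excluded primes contribute at most $I\log(N+I)=o(N)$.
\end{proof}

\section{Proof of Theorem~\ref{Th1}}\label{sec:pf1}

\begin{proof}
Each congruence \eqref{rig} involves finitely many terms and depends only on their residues modulo $p^s$. So both ``if'' statements follow from \cite[Theorem 1]{MV}.

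Let $b$ be a Dwork sequence at every prime. Suppose that $\beta_k(F)=b_k$ for $k<n$, which for $n=1$ is true of any $F$. Applying \eqref{rig} to both sequences, for all prime powers $p^s\le n$, we get $\beta_n(F)\equiv b_n\bmod L_n$. Lemma~\ref{lem1} then provides a form with $\beta_k(F')=b_k$ for $k\le n$. This proves (i).

Let $b$ be a Dwork sequence at $p$, and fix $s$. Suppose that $1\le n<p^s$ and that $\beta_k(F)\equiv b_k\bmod p^s$ for $k<n$. Put $h=v_p(L_n)$, so that $p^h\le n$ and $h<s$. Then $\beta_n(F)\equiv b_n\bmod p^h$: this is trivial for $h=0$ and follows from \eqref{rig} otherwise. Hence $\beta_n(F)+tL_n\equiv b_n\bmod p^s$ for some $t\in\Z$, and we apply Lemma~\ref{lem1}. After finitely many steps we have $\beta_n(F)\equiv b_n\bmod p^s$ for all $n<p^s$. By \eqref{rig} and induction, the same form satisfies this congruence for all $n\ge p^s$ as well. This proves (ii).
\end{proof}

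\section{Proof of Theorems~\ref{Th2} and~\ref{Th3}}\label{sec:pf2}

\begin{proof}[Proof of Theorem~\ref{Th2}]
(i)$\Rightarrow$(ii). The sequence satisfies a recurrence as in Lemma~\ref{lem2}. Fix $M$ and $p>\max(H,M)$. The vectors $(W(0),\dots,W(M))$, with $W$ as in \eqref{W}, form a subgroup $\Gamma$ of $\Z^{M+1}$. Let $\pi$ be the projection to the first $M$ coordinates. The group $\pi(\Gamma)$ is free, so $\pi$ has a section $\iota:\pi(\Gamma)\to\Gamma$. The last coordinate of $\iota$ extends to a linear form on $\Q^M$, and we let $\alpha_0,\dots,\alpha_{M-1}$ be its coefficients. For $W\in\Gamma$ the element $W-\iota\pi(W)$ of $\Gamma$ vanishes at $0,\dots,M-1$. By Lemma~\ref{lem2},
\[
W(M)-\sum_{m<M}\alpha_mW(m)\in p^{\lfloor\gamma M\rfloor}\Z .
\]
Taking $W(m)=(j+pm)^kb_{j+pm}$ we obtain \eqref{LK} with $s=\lfloor\gamma M\rfloor$.

(ii)$\Rightarrow$(iii). Under (ii) the series in (iii) diverges.

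(iii)$\Rightarrow$(i). Choose a finite set $\M$, integers $0\le s_M\le\sigma(M)$ and a number $\rho_1>\rho$ such that
\[
S=\sum_{M\in\M}\frac{s_M}{M(M+1)}>\log\rho_1 .
\]
We have $b_n=O(\rho_1^n)$. For a large integer $T$ consider
\[
R(n)=\sum_{0\le i,k<T^2}a_{ik}\,n^k\,b_{n+i}.
\]
The conditions $R(n)=0$ for $0\le n<T^3$ are $T^3$ equations in $T^4$ unknowns, with coefficients of size $e^{O(T^3)}$. By Siegel's lemma they have a nonzero integer solution with $|a_{ik}|\le e^{O(T^2)}$.

Suppose that $R$ does not vanish identically, and let $N\ge T^3$ be the first index with $R(N)\ne0$. Since $T^2\le N^{2/3}$,
\[
\log|R(N)|\le N\log\rho_1+O(N^{2/3}\log N).
\]
The sets $\PP_M$ are disjoint, so Proposition~\ref{div} gives $\log|R(N)|\ge SN-o(N)$. The error terms are uniform in $T$, and for large $T$ the two bounds contradict each other. Thus $R(n)=0$ for all $n$, and $f$ is $D$-finite.

It remains to prove sharpness. Given $\rho>1$, choose a finite or infinite sequence of integers $1\le d_1<d_2<\cdots$ with $\sum1/d_i=\log\rho$. Let $\tau(M)$ be the number of $i$ with $d_i\le M$. Then $\tau(M)\le\tau(M-1)+1$ and $\sum_M\tau(M)/(M(M+1))=\log\rho$. Put
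\[
D_n=\prod_{p\le n}p^{\tau(\lfloor n/p\rfloor)}=\prod_i\ \prod_{p\le n/d_i}p .
\]
The prime number theorem and dominated convergence give $\log D_n\sim n\log\rho$.

We choose $b_0,b_1,\dots$ in turn. For each prime $p\le n$ write $n=j+pM$ with $0\le j<p$, and require
\begin{equation}\label{kum}
\sum_{m=0}^M(-1)^{M-m}\binom Mm b_{j+pm}\;\equiv\;0\mod p^{\tau(M)} .
\end{equation}
These conditions prescribe the class of $b_n$ modulo $D_n$. Take either of its two representatives in $[D_n,3D_n)$. We obtain uncountably many sequences of growth $\rho$.

Let $\Delta$ be the forward difference operator. By \eqref{kum} the function $u(m)=b_{j+pm}$ satisfies $\Delta^Mu(0)\equiv0\bmod p^{\tau(M)}$ for all $M\ge0$. This property is preserved under multiplication by $j+pm$, because
\[
\Delta^M(mu)(0)=M\bigl(\Delta^Mu(0)+\Delta^{M-1}u(0)\bigr)
\]
and $\tau(M)\le\tau(M-1)+1$. Hence \eqref{LK} holds with $\alpha_m=(-1)^{M-m-1}\binom Mm$ and $s=\tau(M)$. So the sum in (iii) is at least $\log\rho$. All but countably many of our sequences fail (i). They therefore fail (iii), and for them the sum equals $\log\rho$.
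\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th3}]
Put $\mu=r+\frac13$ and $\lambda=r+\frac23$. We first show that the set of $M$ with $\sigma(M)\ge M/\mu$ has positive lower density.

Fix $s$, and let $V$ be the $\Q$-span of the sequences $m\mapsto m^ku^{(i)}_m$ with $0\le k<s$ and $1\le i\le r$. Its dimension is at most $rs$. So for all but at most $rs$ values of $M\ge1$ there are $\alpha_m\in\Q$ such that
\[
v(M)=\sum_{m<M}\alpha_mv(m)\qquad\text{for all }v\in V .
\]
These $\alpha_m$ do not depend on $p$, so they are $p$-integral for large $p$. By \eqref{an}, each sequence $m\mapsto(j+pm)^kb_{j+pm}$ is congruent modulo $p^s$ to an integer-valued element of $V$. Hence $\sigma(M)\ge s$ for such $M$. At least $s/3-1$ of the integers $1\le M\le\mu s$ therefore satisfy $\sigma(M)\ge M/\mu$, which proves our assertion.

Let $D$ be a large multiple of $3$, and consider
\[
R(n)=\sum_{i=0}^r\sum_{k=0}^{D-1}a_{ik}\binom nk b_{n+i}.
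\]
The conditions $R(n)=0$ for $0\le n<\lambda D$ are $\lambda D$ equations in $(r+1)D$ unknowns, with coefficients of size $e^{O(D)}$. The exponent in Siegel's lemma is $3\lambda$, so there is a nonzero integer solution with $|a_{ik}|\le e^{O(D)}$. As $\binom nk\le2^n$, there is a constant $C$, independent of $D$, such that
\begin{equation}\label{up}
|R(n)|\le e^{Cn}\qquad\text{for }n\ge\lambda D .
\end{equation}
Put $t_M=M/\mu-(M+1)/\lambda$. This grows linearly with $M$, and the sum of $1/M$ over a set of positive lower density diverges. So we can fix a finite set $\M$, independent of $D$, on which $\sigma(M)\ge M/\mu$ and $t_M>0$, and for which
\[
S=\sum_{M\in\M}\frac{t_M}{M(M+1)}>C .
\]

Suppose that $N\ge\lambda D$ is the first index with $R(N)\ne0$. The polynomials $D!\binom Xk$ with $k<D$ have integer coefficients, so Proposition~\ref{div} applies to $D!\,R$ with $s_M=\lceil M/\mu\rceil$. For $p\in\PP_M$ we have $D\le N/\lambda<(M+1)p/\lambda$. When $D$ is large this gives $D<p^2$ and $v_p(D!)\le(M+1)/\lambda$. Hence the integer $R(N)$ satisfies $v_p(R(N))\ge t_M$, and
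\[
\log|R(N)|\ge SN-o(N).
\]
For large $D$ this contradicts \eqref{up}. So $R$ vanishes identically, and $D!\,R(n)=0$ is the required recurrence.
\end{proof}

\end{document}
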